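\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\Sph{{\mathbb S}}
\def\Cir{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\JJ{{\mathcal J}}
\def\TT{{\mathcal T}}
\def\Pres{{\sf Pres}}
\def\Nil{{\sf Nil}}
\def\Tor{{\sf Tor}}
\def\Div{{\rm Div}}
\def\colim{{\rm colim}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

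\begin{document}

\title{Higher colimits, $K$-theory and topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic $K$-theory and topological cyclic homology are described in terms of free presentations. For any ring of characteristic $p$, all higher $K$-groups localized at $p$ are identified with the higher colimits of one elementary functor, the group of noncommutative divisors of a presentation. Over an arbitrary field a spectral sequence is obtained. Dually, the $p$-adic topological cyclic homology of any ring is recovered as the limit of the relative $K$-theory of its completed presentations. As an application, a converse of the Dundas--Goodwillie--McCarthy theorem is proved: on connective non-unital ring spectra, the cyclotomic trace is terminal among all natural transformations out of $K$-theory that are equivalences on nilpotent ideals. In characteristic $p$, a Hopf-type formula for topological cyclic homology is also given.
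\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ be an associative algebra, not necessarily unital, over a field $k$ or over $k=\ZZ$. Its free presentations
$$0\longrightarrow R\longrightarrow F\longrightarrow A\longrightarrow 0$$
form a category $\Pres(A)$. Any expression in $F$ and $R$ becomes an invariant of $A$ after taking a limit or a colimit over this category. Quillen \cite{QuillenC} obtained cyclic homology in characteristic zero as such a limit, and higher limits were studied in \cite{IM}, \cite{IMP}. Ivanov, Mikhailov and Sosnilo \cite{IMS} developed the theory of higher colimits. They proved the formulas
$$H_{n+1}(G)=\colim_n\: F_{ab},\qquad HC_n(A)=\colim_n\: F/[F,F]$$
for groups and for algebras of characteristic zero. In each formula one simple functor gives a homology theory in all degrees. For $K$-theory they treated one degree: $K_3(A)$ is the colimit of $K_2(F\times_AF)$.

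This leaves two questions. Which functor plays the role of $F_{ab}$ for $K$-theory? And what happens outside characteristic zero, where the companion of $K$-theory is the topological cyclic homology $TC$ of \cite{BHM}? We show that $K$-theory is a colimit over presentations, and that $TC$ is a limit.

The functor for $K$-theory is a group of divisors. Let $k$ be a field, and let $A_+=k\oplus A$ be the algebra with a unit added. Consider the square matrices over $F_+$ that become invertible over $A_+$. Their cokernels form an abelian category $\TT(F)$ in which all objects have finite length. We denote by $\Div(F)$ the free abelian group on its simple objects. Suppose that $F$ is free on a set $X$ and that $A$ is, say, commutative or finite dimensional. Then a basis of $\Div(F)$ is given by the irreducible tuples of matrices $(T_x)_{x\in X}$ over $k$, up to conjugation, for which $1-\sum T_x\otimes x$ is invertible over $A_+$. For example, take $A=k$ and $F=xk[x]$ with $x\mapsto 1$. Then $\Div(F)$ is the group of divisors on the affine line without $0$ and $1$. The map $f\mapsto f(1)/f(0)$ sends it onto $k^\times=K_1(A)$.

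To describe $TC$ we complete the presentation. Put
$$K(\hat F)=\holim_n K(F/R^n),\qquad K(\hat F,\hat R)=\fib(K(\hat F)\to K(A)).$$
We prove the following statements.
\begin{enumerate}
\item If $k$ is algebraic over $\FF_p$, then for all $n\geq 0$
$$K_{n+1}(A)\otimes\ZZ_{(p)}=\colim_n\: \Div(F)\otimes \ZZ_{(p)}$$
(Theorem \ref{th_K_p}). Over any field there is a spectral sequence
$$\colim_n \bigoplus_M K_m(\End M)\ \Longrightarrow\ K_{n+m+1}(A),$$
where $M$ runs over the simple objects of $\TT(F)$. Each $\End M$ is a finite dimensional division algebra (Theorem \ref{th_K}). Over an algebraically closed field, the higher colimits of $\Div(F)/\ell$ and the Bott map fit into a Connes-type exact sequence (Proposition \ref{prop_bott}).

\item If $A$ is flat over $k$, then there is a natural equivalence
$$TC(A)[-1]\simeq \holim_{\Pres(A)} K(\hat F,\hat R).$$
For an arbitrary ring $A$ this holds after $p$-completion, for every prime $p$ (Theorem \ref{th_limit}).

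\item The Dundas--Goodwillie--McCarthy theorem \cite{DGM} says that the cyclotomic trace $K\to TC$ induces an equivalence of the relative terms of any nilpotent extension. On connective non-unital ring spectra, \emph{the trace is the terminal natural transformation $K\to E$ with this property} (Theorem \ref{th_universal}). The same holds on ordinary algebras over a field and, after $p$-completion, on ordinary rings. Thus $TC$ and the trace are determined by $K$-theory and the notion of a nilpotent ideal.

\item For $k=\FF_p$, any single presentation and $n\geq 2$,
$$TC_{n+1}(A)=K_n(\hat F,\hat R).$$
Since $K_{n+1}(A)=K_n(F,R)$, the cyclotomic trace becomes the completion map (Theorem \ref{th_hopf}). Moreover, for $n\geq 0$
$$TC_{n-1}(A;\ZZ/p)=\colim_n\ \frac{F}{[F,F]+\{a^p-a\mid a\in F\}}$$
(Theorem \ref{th_necklace}). This is the characteristic $p$ counterpart of the formula for $HC_n(A)$ above.
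\end{enumerate}

The localization at $p$ in (1) cannot be removed (Remark \ref{rem_sharp}). We do not know whether the completion in (2) is needed for rings with torsion. The Dundas--Goodwillie--McCarthy theorem is an input for (2)--(4), and we do not reprove it.

We now compare these statements with earlier work. The $K$-groups have long been known as non-abelian derived functors of $GL$ (see \cite{Swan}, \cite{Keune}). In (1) the functor takes values in free abelian groups, so the answer is the homology of a chain complex. The proof uses a noncommutative form of an observation of Bhatt and Lurie, that the connective $K$-theory of commutative rings is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}. The new point is that in the noncommutative setting it suffices to use localizations of free algebras, and these behave like open subsets of a line. The relation between such localizations and tuples of matrices is known from \cite{Grayson}, \cite{RanickiSheiham}, \cite{AraDicks}.

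The closest predecessor of (2) is a theorem of Corti\~nas \cite{Cortinas}. He identified the fibre of the rational Chern character with the cohomology of rational $K$-theory on a noncommutative infinitesimal site, and the idea of taking a limit over nilpotent extensions is his. To pass to $TC$ one has to control Tate constructions, which do not commute with such limits; this is done in Lemma \ref{lemma_filtration}. Two other descriptions of the trace are of a different kind. Blumberg, Gepner and Tabuada \cite{BGT} prove its uniqueness as a multiplicative transformation, with $TC$ given in advance. Efimov \cite{Efimov} corepresents $TC$ of connective rings by a localizing motive. Statement (3) concerns arbitrary functors on rings, with no assumption of localization or Morita invariance.

Section 2 collects general facts about limits and colimits. Divisors are introduced in Section 3, and (1) is proved in Section 4. In Section 5 we show that the limit of $TC$ over all nilpotent extensions vanishes. Statements (2) and (3) are deduced in Section 6. Section 7 deals with algebras of characteristic $p$.

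\section{\bf General facts about limits and colimits over presentations}

Algebras are associative and non-unital, and $A_+=k\oplus A$. For $E=K,THH,TC$ we put
$$E(A)=\fib(E(A_+)\to E(k)).$$
If $A$ has a unit, then $A_+=k\times A$ and this is the usual spectrum $E(A)$. Here $K$ is connective $K$-theory, and $TC$ is the integral theory of \cite{DGM}, \cite{NS}. Shifts are denoted by $[n]$. As in \cite{IMS}, we fix two universes. Algebras belong to the smaller one, and functors take values in the larger one.

\begin{Proposition}[{\cite[Theorem 3.7, Remark 3.10]{IMS}}]\label{prop_IMS}
Let $\Phi$ be a functor from algebras over $A$ to abelian groups. Let $F_\bullet\to A$ be a simplicial resolution by free algebras. Then the higher colimits of $\Phi$ over $\Pres(A)$ are given by
$$\colim_n\:\Phi=\pi_n\Phi(F_\bullet).$$
\end{Proposition}

Hence, for a functor $E$ with values in uniformly bounded below spectra, the spectral sequence of a simplicial spectrum takes the form
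\begin{equation}\label{eq_ss}
E^2_{n,m}=\colim_n\:\pi_mE\ \Longrightarrow\ \pi_{n+m}|E(F_\bullet)|.
\end{equation}

A functor $u$ is called \emph{initial} if all comma categories $u\downarrow c$ are contractible. Restriction along such a functor preserves homotopy limits \cite[4.1.3.1]{HTT}. We also use that a right Kan extension along a cartesian fibration is given by the limits over the fibres.

Denote by $\Nil(A)$ the category of surjections $B\to A$ with nilpotent kernel. Let $F\to A$ be a presentation, with $F$ free on $X$. Denote by $F^m$ the free algebra on $X\times[m]$, that is, the coproduct of $m+1$ copies of $F$. Let $R_m$ be the kernel of $F^m\to A$. Then $F^\bullet$ is a cosimplicial presentation, the standard complex of \cite{IMP}. For a functor $E$ we write $E(\hat F)=\holim_nE(F/R^n)$.

\begin{Lemma}\label{lemma_initial}
The functors $\Delta\to\Pres(A)$ and $\Delta\times\NN^{op}\to\Nil(A)$ given by $F^m$ and $F^m/R_m^n$ are initial. Therefore
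$$\holim_{\Nil(A)}E\simeq\holim_{\Pres(A)}E(\hat F)\simeq\Tot E(\hat F^\bullet).$$
\end{Lemma}
\begin{proof}
Let $B$ be an object of $\Pres(A)$ or of $\Nil(A)$. The set $Z$ of homomorphisms $F\to B$ over $A$ is not empty, and the homomorphisms $F^m\to B$ over $A$ form the set $Z^{m+1}$. If $B\in\Nil(A)$, they all factor through $F^m/R_m^n$ for large $n$. So in both cases the comma category has the homotopy type of the contractible simplicial set $Z^{\bullet+1}$.
\end{proof}

The next lemma is the contraction used in \cite[\S 2]{BdJ}. We denote by ${\sf Fin}_*$ the category of finite pointed sets.

\begin{Lemma}\label{lemma_contraction}
Let $G$ be a functor from $\Delta\times{\sf Fin}_*$ to spectra with $G(-,*)=0$. Then the totalization of $[m]\mapsto G([m],[m]_+)$ is zero.
\end{Lemma}
\begin{proof}
The projection $\Delta\downarrow[1]\to\Delta$ is initial, since $\Delta^1\times\Delta^m$ is contractible. Let $L$ be the limit of our diagram restricted to $\Delta\downarrow[1]$. The projection has two sections, given by the constant maps to $[1]$. Each of them identifies $L$ with the totalization.

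For $\alpha:[m]\to[1]$ let $h_\alpha$ be the endomorphism of $[m]_+$ that fixes $\alpha^{-1}(1)$ and sends all other points to the base point. It is natural in $\alpha$, and so it induces an endomorphism $h$ of $L$. One section shows that $h$ is an equivalence, and the other shows that $h$ is zero.
\end{proof}

\section{\bf Divisors of a presentation}

In this section and the next one $k$ is a field. Let $F$ be the free algebra on a set $X$, and let $F\to A$ be a homomorphism. Put $S=F_+$. Submodules of free $S$-modules are free \cite{Cohn}. So $\Tor^S_2=0$, and the finitely presented right $S$-modules form an abelian category.

Let $\Sigma$ be the set of square matrices over $S$ that are invertible over $A_+$. Such a matrix has an invertible constant term. Hence it is invertible over the ring of power series, and it is injective over $S$.

\begin{Definition}
We denote by $\TT(F)$ the category of right $S$-modules isomorphic to cokernels of matrices from $\Sigma$. The \emph{group of divisors} is $\Div(F)=K_0(\TT(F))$.
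\end{Definition}

A matrix from $\Sigma$ remains injective after any homomorphism $F\to F'$ of free algebras over $A$. So extension of scalars is an exact functor $\TT(F)\to\TT(F')$, and $\Div$ is a functor on $\Pres(A)$.

\begin{Lemma}\label{lemma_abelian}
A finitely presented module $M$ lies in $\TT(F)$ if and only if $\Tor^S_*(M,A_+)=0$. The category $\TT(F)$ is closed under kernels, cokernels and extensions.
\end{Lemma}
\begin{proof}
Choose a resolution $0\to S^a\to S^b\to M\to 0$. The vanishing of $\Tor$ means that its matrix is invertible over $A_+$. In this case it is also invertible over $k$, and $a=b$. This proves the first assertion and closure under extensions.

Let $I$ be the image of a morphism $M\to N$ of $\TT(F)$. Then $\Tor_0^S(I,A_+)=0$, because $I$ is a quotient of $M$. Also $\Tor_1^S(I,A_+)=0$, because $I\subseteq N$ and $\Tor_2^S=0$. The long exact sequences give the same vanishing for the kernel and the cokernel.
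\end{proof}

By a \emph{tuple} we mean a finite dimensional space $P$ with operators $T_x$, $x\in X$, almost all of which are zero. It is \emph{irreducible} if some $T_x$ is non-zero and the only invariant subspaces are $0$ and $P$. Let $M(P)$ be the cokernel of the pencil
$$1-\sum T_x\otimes x:\ P\otimes S\longrightarrow P\otimes S.$$
Pencils are injective, so $M(P)$ is an exact functor of $P$. For $A=0$ the following statement is known (see \cite{Cohn}, \cite{RanickiSheiham}, \cite{AraDicks}).

\begin{Proposition}\label{prop_simple}
Objects of $\TT(F)$ have finite length, and its spaces of morphisms are finite dimensional. In particular, $\Div(F)$ is free on the simple objects.

Assume that every square matrix over $A_+$ with a one-sided inverse is invertible. Then $P\mapsto M(P)$ is a bijection from the isomorphism classes of irreducible tuples whose pencil is invertible over $A_+$ to those of simple objects of $\TT(F)$.
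\end{Proposition}
\begin{proof}
First let $A=0$, and denote the corresponding category by $\TT_0$. By Lemma \ref{lemma_abelian}, for $M\in\TT_0$ the map $\bigoplus_XM\to M$, $(m_x)\mapsto\sum m_xx$, is bijective. So the equation $m=\sum\partial_x(m)x$ defines linear operators $\partial_x$ on $M$, and they commute with all morphisms. If $m\ne0$, there are arbitrarily long products of these operators that do not kill $m$.

The map $P\to M(P)$ intertwines $T_x$ with $\partial_x$. Since $\partial_x(my)=\delta_{xy}m$, any element of $M(P)$ is sent into the image of $P$ by all long enough products of the $\partial_x$.

Let $P$ be irreducible. If $M(P)$ were zero, the power series inverse of the pencil would be a polynomial. Then all long products of the $T_x$ would vanish, which is impossible. Hence $P\to M(P)$ is non-zero, and therefore injective. By the above, every non-zero $\partial$-invariant subspace of $M(P)$ meets $P$, and so it contains $P$. As $P$ generates $M(P)$, this object is simple in $\TT_0$. For the same reason, if $P'$ is also irreducible, any non-zero morphism $M(P)\to M(P')$ restricts to an isomorphism $P\to P'$. Thus
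$$\Hom(M(P),M(P'))=\Hom(P,P').$$

By Higman linearization, every object of $\TT_0$ has the form $M(P)$ for some tuple. If all $T_x$ vanish, then $M(P)=0$. A composition series of $P$ now shows that objects of $\TT_0$ have finite length and finite dimensional spaces of morphisms.

For any $A$, the category $\TT(F)$ is a full exact abelian subcategory of $\TT_0$, so it has the same properties. Under the last assumption, the diagonal blocks of an invertible block triangular matrix over $A_+$ are invertible. So, if $M(P)\in\TT(F)$, then $M(P')\in\TT(F)$ for all composition factors $P'$ of $P$. This gives the description of the simple objects.
\end{proof}

\section{\bf $K$-functors as higher colimits}

Let $B$ be any algebra over $A$. Consider the universal (Cohn) localization of $B_+$ at the square matrices that are invertible over $A_+$. It maps to $A_+$, and so it has the form $(B_\Sigma)_+$ for an algebra $B_\Sigma$ over $A$. This construction is functorial in $B$.

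\begin{Lemma}\label{lemma_localization}
A square matrix over $(B_\Sigma)_+$ that is invertible over $A_+$ is invertible. If $F$ is free, then
$$(F_\Sigma)_+\otimes^L_{F_+}N\simeq N$$
for any left $(F_\Sigma)_+$-module $N$.
\end{Lemma}
\begin{proof}
Let $u$ be a square matrix over $(B_\Sigma)_+$. By Cramer's rule \cite[Chapter 4]{Schofield}, there are invertible matrices $v,w$ over $(B_\Sigma)_+$ such that $v(u\oplus1)w$ is the image of a square matrix over $B_+$. If $u$ is invertible over $A_+$, this matrix is one of those that were inverted.

Any universal localization $S\to S'$ satisfies $S'\otimes_SS'=S'$ and $\Tor_1^S(S',S')=0$ \cite[Chapter 4]{Schofield}. For $S=F_+$ the higher $\Tor$ groups vanish too. This proves the second assertion for free modules $N$, and hence for all $N$.
\end{proof}

\begin{Proposition}\label{prop_K_local}
For a free algebra $F$ over $A$ there is a natural equivalence of $K(k)$-modules $\tau_{\geq1}K(F_\Sigma)\simeq K(\TT(F))[1]$. Hence, for $m\geq0$,
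$$K_{m+1}(F_\Sigma)\cong K_m(\TT(F))\cong\bigoplus_MK_m(\End M),$$
where $M$ runs over the isomorphism classes of simple objects.
\end{Proposition}
\begin{proof}
Let $\mathcal P$ be the thick subcategory of perfect $F_+$-complexes generated by the cones of matrices from $\Sigma$. By Lemma \ref{lemma_localization} the localization is stably flat. So the theorem of Neeman and Ranicki \cite{NR} identifies perfect $(F_\Sigma)_+$-complexes with the idempotent completion of the quotient by $\mathcal P$. It follows that
$$K(\mathcal P)\longrightarrow K(F_+)\longrightarrow K((F_\Sigma)_+)$$
is a fibre sequence, once $\pi_0$ of the last term is replaced by the image of $K_0(F_+)$.

By Gersten's theorem \cite{Gersten}, $K(F_+)\simeq K(k)$. So the augmentation splits the second map, and $\tau_{\geq1}K(F_\Sigma)\simeq K(\mathcal P)[1]$. By Lemma \ref{lemma_abelian}, $\mathcal P$ consists of the perfect complexes with homology in $\TT(F)$. Thus it has a bounded $t$-structure with heart $\TT(F)$. The theorem of the heart \cite{Barwick} gives $K(\TT(F))\simeq K(\mathcal P)$. The last isomorphism follows from Proposition \ref{prop_simple} by d\'evissage \cite{QuillenK}.
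\end{proof}

Since $K(F)=0$, the functor $K$ does not commute with free resolutions. The next proposition shows that it commutes with their localizations.

\begin{Proposition}\label{prop_realization}
Let $F_\bullet\to A$ be a free simplicial resolution. Then
$$|\tau_{\geq1}K((F_\bullet)_\Sigma)|\simeq\tau_{\geq1}K(A).$$
\end{Proposition}
\begin{proof}
Put $S_\bullet=(F_\bullet)_+$ and $S'_\bullet=((F_\bullet)_\Sigma)_+$. The map $S_\bullet\to A_+$ is a weak equivalence of simplicial $S_\bullet$-modules. Derived tensor products over $S_\bullet$ can be computed degreewise by the two-sided bar construction, which preserves weak equivalences. Lemma \ref{lemma_localization} then gives
$$S'_\bullet\simeq S'_\bullet\otimes^L_{S_\bullet}S_\bullet\simeq S'_\bullet\otimes^L_{S_\bullet}A_+\simeq A_+.$$
So the kernel $J_\bullet$ of the surjection $S'_\bullet\to A_+$ is contractible.

By the first part of Lemma \ref{lemma_localization}, the map $GL(S'_\bullet)\to GL(A_+)$ is surjective with kernel $1+M_\infty(J_\bullet)$. This kernel is a contractible simplicial set. Hence $|BGL(S'_\bullet)|\simeq BGL(A_+)$, and therefore
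$$|BGL(S'_\bullet)^+|\longrightarrow BGL(A_+)^+$$
is a homology isomorphism. The functor $\Omega^\infty$ commutes with realizations of connective spectra \cite[1.4.3.9]{HA}. So this is the map of connected infinite loop spaces induced by $|\tau_{\geq1}K(S'_\bullet)|\to\tau_{\geq1}K(A_+)$, and it is an equivalence. It remains to split off $\tau_{\geq1}K(k)$.
\end{proof}

\begin{Theorem}\label{th_K}
For any algebra $A$ over a field there is a natural first quadrant spectral sequence
$$E^2_{n,m}=\colim_n\bigoplus_MK_m(\End M)\ \Longrightarrow\ K_{n+m+1}(A).$$
Its bottom row is $\colim_n\:\Div(F)$.
\end{Theorem}
\begin{proof}
Apply \eqref{eq_ss} to the functor $B\mapsto\tau_{\geq1}K(B_\Sigma)$, and use Propositions \ref{prop_K_local} and \ref{prop_realization}.
\end{proof}

\begin{Theorem}\label{th_K_p}
Let $k$ be algebraic over $\FF_p$. Then for any $k$-algebra $A$ and any $n\geq0$ the edge map gives an isomorphism
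$$K_{n+1}(A)\otimes\ZZ_{(p)}\cong\colim_n\:\Div(F)\otimes\ZZ_{(p)}.$$
\end{Theorem}
\begin{proof}
By Wedderburn's theorem, the finite dimensional division algebra $\End M$ is a union of finite fields. For $m\geq1$, the group $K_m$ of a finite field of characteristic $p$ is finite of order prime to $p$ \cite{QuillenF}. So only the bottom row of the spectral sequence survives localization at $p$.
\end{proof}

In particular, divisors compute the rational higher $K$-groups of every ring of characteristic $p$. Over an algebraically closed field they also describe the $K$-groups with finite coefficients prime to the characteristic, up to an exact sequence.

\begin{Proposition}\label{prop_bott}
Let $k$ be algebraically closed, and let $\ell$ be a prime invertible in $k$. Put $G_j=K_j(A;\ZZ/\ell)$ for $j\geq2$, $G_1=K_1(A)/\ell$, and $G_j=0$ for $j\leq0$. Then there is a long exact sequence
$$\dots\to G_{n-1}\xrightarrow{\ \beta\ }G_{n+1}\to\colim_n(\Div(F)/\ell)\to G_{n-2}\xrightarrow{\ \beta\ }G_n\to\dots,$$
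where $\beta$ is the Bott element.
\end{Proposition}
\begin{proof}
By Suslin's theorem \cite{Suslin}, $\pi_*K(k)^\wedge_\ell=\ZZ_\ell[\beta]$. Here $\End M=k$ for all simple $M$. So $\tau_{\geq1}K(F_\Sigma)$ is a free $K(k)$-module on generators of degree one. Its reduction modulo $\ell$ and $\beta$ has only one homotopy group, namely $\Div(F)/\ell$ in degree one. By Proposition \ref{prop_realization} and \eqref{eq_ss},
$$\pi_{n+1}\big((\tau_{\geq1}K(A))/(\ell,\beta)\big)=\colim_n(\Div(F)/\ell).$$
Since $G_j=\pi_j((\tau_{\geq1}K(A))/\ell)$, the assertion follows.
\end{proof}

\begin{Remark}\label{rem_sharp}
The edge maps in Theorem \ref{th_K_p} are not isomorphisms integrally. Otherwise $\tau_{\geq1}K(A)$ would be a sum of Eilenberg--MacLane spectra. This fails for a finite field $A$, because the Bott element modulo a prime $\ell\ne p$ is not nilpotent.
\end{Remark}

\section{\bf Limits over nilpotent extensions}

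In this section we also allow the sphere spectrum $\Sph$ as a base, and tensor products are derived. A map of connective ring spectra is a \emph{nilpotent extension} if on $\pi_0$ it is surjective with nilpotent kernel. We consider an object $A$ of a category $\CC$ in three cases.
\begin{itemize}
\item[(I)] $k=\Sph$, and $\CC$ is the $\infty$-category of connective non-unital $\mathbb E_1$-rings.
\item[(II)] $k$ is a field or $\ZZ$, $\CC$ is the category of ordinary $k$-algebras, and $A$ is flat over $k$.
\item[(III)] $k=\ZZ$, $\CC$ is the category of ordinary rings, and $A$ is arbitrary.
\end{itemize}
In each case $\Nil(A)$ is the category of nilpotent extensions of $A$ in $\CC$. Our aim is to show that the limit of $TC$ over $\Nil(A)$ vanishes.

\subsection{An indexing category}
Choose a free algebra $F$ on a set $X$ with a map $F\to A$ that is surjective on $\pi_0$. Define $F^\bullet$ as before. In case (I), let $\JJ$ be the $\infty$-category of all triples $([m],B,f)$, where $B\in\Nil(A)$ and $f:F^m\to B$ is a map over $A$. In cases (II) and (III), let $\JJ=\Delta\times\NN^{op}$. We view its objects as such triples, with $B=F^m/R_m^n$. The projection $\JJ\to\Delta$ is a cartesian fibration, and we denote its fibres by $\JJ_m$.

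\begin{Lemma}\label{lemma_J}
The categories $\JJ_m$ are cofiltered, and in case (I) they have finite limits. For any functor $E$ on $\Nil(A)$,
$$\holim_{\Nil(A)}E\simeq\holim_{\JJ}E\simeq\Tot\holim_{\JJ_\bullet}E.$$
\end{Lemma}
\begin{proof}
Cases (II) and (III) are covered by Lemma \ref{lemma_initial}. Consider case (I). The terminal object of $\JJ_m$ is $A$. For a diagram $B\to B''\leftarrow B'$ in $\JJ_m$, let $P$ be the connective cover of the pullback. The kernels of $\pi_0P\to\pi_0B$ and $\pi_0P\to\pi_0B'$ annihilate each other, because $P$ acts on the fibre of each projection through the other projection. So their intersection has square zero, and $\pi_0P\to\pi_0A$ has nilpotent kernel. This map is surjective since $F^m$ maps to $P$. Thus $\JJ_m$ has finite limits.

The functor $\JJ\to\Nil(A)$ is a cocartesian fibration. Its fibre over $B$ has the homotopy type of $|Z^{\bullet+1}|$, where $Z$ is the non-empty space of maps $F\to B$ over $A$. So the fibres are contractible, and the functor is initial.
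\end{proof}

\subsection{Differential forms}
By a $B$-bimodule we mean a module over $B^e=B_+\otimes_kB_+^{op}$. Put
$$\Omega(B)=\fib(B_+\otimes_kB_+\to B_+).$$
This is the cotangent complex of $B_+$ as an associative algebra \cite[7.3.5.1]{HA}. For a map $F\to B$ we have a cofibre sequence of connective bimodules
$$\Omega(F;B)\longrightarrow\Omega(B)\longrightarrow\Omega(B/F),$$
where
$$\Omega(F;B)=B^e\otimes_{F^e}\Omega(F),\qquad\Omega(B/F)=\fib(B_+\otimes_{F_+}B_+\to B_+).$$
If $F$ is free on $X$, then $\Omega(F;B)$ is the free bimodule on $X$, naturally in $X$.

A system of bimodules $M_B$, $B\in\JJ_m$, is called \emph{pro-zero} if for any $B$ there is a morphism $B'\to B$ such that $M_{B'}\to M_B$ is null as a map of $B'$-bimodules. An extension of two pro-zero systems is pro-zero. Case (II) of the following lemma goes back to Quillen \cite{QuillenC}.

\begin{Lemma}\label{lemma_prozero}
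In cases (I) and (II) the system $\Omega(B/F^m)$, $B\in\JJ_m$, is pro-zero. In case (III) the system $\Omega(B/F^m)/p$ is pro-zero for every prime $p$.
\end{Lemma}
\begin{proof}
We write $F,R$ for $F^m,R_m$.

(I) Let $M=\Omega(B/F)$. The trivial square-zero extension $B\oplus M$ is an object of $\JJ_m$. For a morphism $B'\to B$ in $\JJ_m$, the space of its lifts to $B\oplus M$ is the space of bimodule maps $\Omega(B'/F)\to M$. In particular, the identity and the zero map of $M$ give two sections of $B\oplus M\to B$. Let $B'$ be their equalizer in $\JJ_m\downarrow B$. Then $\Omega(B'/F)\to M$ is null.

(II) Put $S=F_+$ and $S_n=S/R^n$, and let $V$ be the free $k$-module on the generators. A right $S$-module $N$ that is flat over $k$ has a flat resolution $N\otimes_kV\otimes_kS\to N\otimes_kS$. So, if $S_n$ is flat over $k$, then $R^n$ is flat over $S$. Then $R^n/R^{n+1}$ is flat over $A_+$, and hence over $k$. By induction all $S_n$ are flat over $k$, and they have flat dimension at most one over $S$. Therefore, for $B=F/R^n$,
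$$\Omega(B/F)=\Tor_1^S(S_n,S_n)[1]=(R^n/R^{2n})[1].$$
The transition map from $2n$ to $n$ is zero.

(III) Keep this notation, and denote images in $\bar S=S/pS$ by a bar. We claim that any ideal $I$ of $S$ satisfies
\begin{equation}\label{eq_torsion}
I^2\cap pS\subseteq pI.
\end{equation}
For this claim we use underived tensor products. The right $\bar S$-module $\bar I$ is free, so multiplication $\bar I\otimes_{\bar S}\bar I\to\bar S$ is injective. Hence an element of $I\otimes_SI$ whose product lies in $pS$ belongs to the sum of the images of $(I\cap pS)\otimes_SI$ and $I\otimes_S(I\cap pS)$. Its product then lies in $pI$.

Apply \eqref{eq_torsion} to $I=R^n$. It shows that the elements of order $p$ in $S_{2n}$ die in $S_n$. So the fibres of the maps $S_n\otimes_\ZZ\FF_p\to\bar S/\bar R^n$ form a pro-zero tower. Consequently, the homology towers of $\Omega(B/F)/p$ are pro-isomorphic to those of $\Omega(\bar B/\bar F)$, formed over $\FF_p$ with $\bar B=\bar F/\bar R^n$. The latter are pro-zero by case (II). Since $S$ has global dimension at most two, the homology of $\Omega(B/F)/p$ lies in a fixed finite range of degrees. So our tower is a finite extension of pro-zero towers.
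\end{proof}

We call a functor $\Phi(B,M)$ of an algebra and a bimodule \emph{reduced} if $\Phi(B,0)=0$. No exactness is assumed.

\begin{Proposition}\label{prop_poincare}
Let $\Phi$ be a reduced functor with values in spectra. Then
$$\holim_{\JJ}\Phi(B,\Omega(F^m;B))=0.$$
In cases (I) and (II) we also have $\holim_{\Nil(A)}\Phi(B,\Omega(B))=0$.
\end{Proposition}
\begin{proof}
The first assertion is Lemma \ref{lemma_contraction} for the functor
$$G([m],I)=\holim_{B\in\JJ_m}\Phi(B,B^e\wedge X_+\wedge I).$$

For the second one it suffices to show that
$$(B,\Omega(F^m;B))\longrightarrow(B,\Omega(B)),\qquad B\in\JJ_m,$$
is an equivalence of pro-objects in the $\infty$-category of pairs. Indeed, then $\Phi$ has the same limit on both systems, and Lemma \ref{lemma_J} applies.

So we map both systems into a pair $(C,P)$ and pass to the filtered colimits of the mapping spaces. Both colimits lie over $\colim_B\Map(B,C)$. Consider the fibres over a point represented by $B_0\to C$. The map between them is $\Omega^\infty$ of the map of spectra
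$$\colim_{B\to B_0}\map_{B^e}(\Omega(B),P)\longrightarrow\colim_{B\to B_0}\map_{B^e}(\Omega(F^m;B),P).$$
Its fibre is $\colim_{B\to B_0}\map_{B^e}(\Omega(B/F^m),P)$, which is zero by Lemma \ref{lemma_prozero}.
\end{proof}

\subsection{The vanishing theorem}
Homotopy orbits do not commute with totalizations. So the vanishing of the limit of $THH$ does not by itself imply the same for $TC$. We need to express $THH$ through differential forms equivariantly. Let $C_r$ be the subgroup of order $r$ of the circle $\Cir$.

\begin{Lemma}\label{lemma_filtration}
For any $r\geq1$ there are reduced functors $\Phi_0,\dots,\Phi_r$, with values in spectra with $C_r$-action, that have the following properties.
\begin{enumerate}
\item $THH(B)$ has a natural finite $C_r$-equivariant filtration with quotients $\Phi_j(B,\Omega(B))$.
\item Without the action, $\Phi_j(B,M)$ is a finite sum of functors of the form $\Psi(B;M,\dots,M)$. Here $\Psi$ is exact in each bimodule variable and sends connective bimodules to connective spectra.
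\end{enumerate}
\end{Lemma}
\begin{proof}
In this proof $\otimes$ means $\otimes_\Sph$. For a unital ring spectrum $S$ and modules $M,N$ over $S\otimes S^{op}$, put
$$\Theta_S(M,N)=M^{\otimes r}\otimes_{(S\otimes S^{op})^{\otimes r}}{}_\tau N^{\otimes r}.$$
The index $\tau$ means that the left action of $S^{\otimes r}$ on $N^{\otimes r}$ is twisted by the cyclic shift. The group $C_r$ acts by permuting the factors. Edgewise subdivision \cite{BHM} identifies $\Theta_S(S,S)$ equivariantly with $THH(S)$.

Take $S=B_+$. The bimodule $S\otimes_kS$ is induced from the $k\otimes k^{op}$-module $k$. So we have natural equivariant maps
$$THH(k)=\Theta_k(k,k)\longrightarrow\Theta_k(k,S)\simeq\Theta_S(S\otimes_kS,S)\longrightarrow\Theta_S(S,S).$$
The cofibre of the composite is $THH(B)$.

As a $k$-module, $S=k\oplus B$ and $B\simeq k\otimes_S\Omega(B)$. So the cofibre of the first map is $\Phi_0(B,\Omega(B))$, where
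$$\Phi_0(B,M)=\Theta_k\big(k,\,k\oplus(k\otimes_SM)\big)\big/\Theta_k(k,k).$$

The cofibre of $S\otimes_kS\to S$ is $\Omega(B)[1]$. Hence the map $(S\otimes_kS)^{\otimes r}\to S^{\otimes r}$ is an equivariant composite of $r$ maps. The $j$-th of them has cofibre $Q_j(\Omega(B))$, where
$$Q_j(M)=\bigoplus_{I\subseteq C_r,\ |I|=j}(M[1])^{\otimes I}\otimes(S\otimes_kS)^{\otimes(C_r\setminus I)}.$$
For $1\leq j\leq r$ put $\Phi_j(B,M)=Q_j(M)\otimes_{(S\otimes S^{op})^{\otimes r}}{}_\tau S^{\otimes r}$. Then (1) holds. Property (2) follows by expanding the tensor powers.
\end{proof}

\begin{Theorem}\label{th_vanishing}
In cases (I) and (II),
$$\holim_{\Nil(A)}THH=0,\qquad\holim_{\Nil(A)}TC=0.$$
In case (III) this holds after $p$-completion, for every prime $p$.
\end{Theorem}
\begin{proof}
By \cite[Corollary 1.5, \S II.6]{NS} there is a natural fibre sequence
$$TC(B)\longrightarrow THH(B)^{h\Cir}\xrightarrow{\ \varphi-{\rm can}\ }\prod_{q\ {\rm prime}}\big(THH(B)^{tC_q}\big)^{h\Cir}.$$
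Products and homotopy fixed points commute with limits. So it is enough to show that $THH$ and $THH^{tC_q}$ have zero limit. By Lemma \ref{lemma_filtration}, it is enough to show this for the functors $\Phi_j(B,\Omega(B))$ and $\Phi_j(B,\Omega(B))^{tC_q}$, with $r=q$. Both $\Phi_j$ and $\Phi_j^{tC_q}$ are reduced. In cases (I) and (II) we conclude by Proposition \ref{prop_poincare}.

In case (III), consider the tower of cofibres of the maps
$$\Phi_j(B,\Omega(F^m;B))\longrightarrow\Phi_j(B,\Omega(B)),\qquad B\in\JJ_m.$$
By Lemma \ref{lemma_filtration}(2), the underlying tower of spectra is a finite extension of towers $\Psi(B;\dots,\Omega(B/F^m),\dots)$. Modulo $p$ these are pro-zero by Lemma \ref{lemma_prozero}. So the limit of the cofibres vanishes modulo $p$. The same holds for their Tate constructions, since homotopy orbits and fixed points commute with limits of towers of connective spectra. The first assertion of Proposition \ref{prop_poincare} now gives the required vanishing modulo $p$, and hence after $p$-completion.
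\end{proof}

\section{\bf Topological cyclic homology as a limit}

A functor is called \emph{nil-invariant} if it sends nilpotent extensions to equivalences. A natural transformation induces equivalences on the relative terms of all nilpotent extensions if and only if its fibre is nil-invariant. The Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM} says that
$$K^{\rm inf}=\fib(K\to TC)$$
is nil-invariant on connective ring spectra.

\begin{Theorem}\label{th_limit}
Let $k$ be a field or $\ZZ$, and let $A$ be a flat $k$-algebra. Then there are natural equivalences
$$K^{\rm inf}(A)\simeq\holim_{\Pres(A)}K(\hat F),\qquad TC(A)[-1]\simeq\holim_{\Pres(A)}K(\hat F,\hat R).$$
The second one identifies the cyclotomic trace with the limit of the boundary maps $K(A)[-1]\to K(\hat F,\hat R)$. For an arbitrary ring $A$ the same holds after $p$-completion, for every prime $p$.
\end{Theorem}
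\begin{proof}
The category $\Pres(A)$ is contractible \cite[Lemma 3.2]{IMS}. So the limit of a constant functor is its value. By Lemma \ref{lemma_initial} and Theorem \ref{th_vanishing}, the limit of $TC(\hat F)$ is zero. The first equivalence follows from the fibre sequence
$$K^{\rm inf}(A)\simeq K^{\rm inf}(\hat F)\longrightarrow K(\hat F)\longrightarrow TC(\hat F).$$
The second one follows from the fibre sequence
\begin{equation}\label{eq_relative}
TC(A)[-1]\longrightarrow TC(\hat F,\hat R)\longrightarrow TC(\hat F)
\end{equation}
and the equivalence $K(\hat F,\hat R)\simeq TC(\hat F,\hat R)$. This equivalence is the trace, and so it commutes with the boundary maps. For an arbitrary ring we apply the same argument to the $p$-completed functors.
\end{proof}

\begin{Theorem}[Converse of the Dundas--Goodwillie--McCarthy theorem]\label{th_universal}
Let $\CC$ be the $\infty$-category of connective non-unital ring spectra, or the category of algebras over a field.
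\begin{enumerate}
\item For any nil-invariant functor $N$ from $\CC$ to spectra, the spectra of natural transformations $\map(N,THH)$ and $\map(N,TC)$ are zero.
\item Let $K\to E$ be a natural transformation with nil-invariant fibre. Then the space of factorizations $K\to E\to TC$ of the cyclotomic trace is contractible.
\end{enumerate}
On the category of ordinary rings the same holds for the $p$-completions of $K$, $THH$ and $TC$.
\end{Theorem}
\begin{proof}
Let $\mathcal N$ be the full subcategory of the arrow category of $\CC$ formed by the nilpotent extensions. Let $s,t:\mathcal N\to\CC$ be the source and the target. Nilpotent extensions are stable under pullback; for ring spectra use the remark on kernels in the proof of Lemma \ref{lemma_J}. So $t$ is a cartesian fibration with fibres $\Nil(A)$. By Theorem \ref{th_vanishing}, the right Kan extension $t_*s^*TC$ is zero.

Since $N$ is nil-invariant, $s^*N\simeq t^*N$. Therefore
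$$\map(s^*N,s^*TC)\simeq\map(t^*N,s^*TC)\simeq\map(N,t_*s^*TC)=0.$$
The functor $s$ has a section $A\mapsto{\rm id}_A$. Hence $\map(N,TC)$ is a retract of this spectrum. The argument for $THH$ is the same. This proves (1).

Apply (1) to the fibre of $K\to E$. We obtain that $\map(E,TC)\to\map(K,TC)$ is an equivalence, which gives (2). For ordinary rings we use case (III) of Theorem \ref{th_vanishing}.
\end{proof}

Equivalently, $K^{\rm inf}$ is the terminal nil-invariant functor with a map to $K$. In particular, any natural endomorphism of $K$ extends uniquely to $TC$.

\begin{Remark}
It is essential that the category $\CC$ is pointed. On unital ring spectra the constant functor $TC(\Sph)$ is nil-invariant, and it has a non-zero map to $TC$.
\end{Remark}

\section{\bf Algebras of characteristic $p$}

In this section $k=\FF_p$ and $T=THH(\FF_p)$. We recall some facts from \cite[\S IV.4]{NS}. We have $\pi_*T=\FF_p[u]$ with $|u|=2$. The class $u$ has a lift to $\pi_2T^{h\Cir}$ whose image under ${\rm can}$ is divisible by $p$. The homotopy groups of $T^{tC_p}$ are $\FF_p$ in each even degree and zero in odd degrees. The Frobenius $\varphi:T\to T^{tC_p}$ is the connective cover.

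If $F$ is free on a set $X$, then
\begin{equation}\label{eq_free}
THH(F)=\bigoplus_{w\geq1}T\wedge(Z_w)_+,\qquad Z_w=\Cir\times_{C_w}X^w.
\end{equation}
Here $Z_w$ is the weight $w$ part of the cyclic bar construction of the free monoid. It is a disjoint union of circles, one for each cyclic word of length $w$. The Frobenius is induced by that of $T$ and by the homeomorphisms $Z_w\cong(Z_{pw})^{C_p}$ (see \cite[\S IV.3]{NS}).

\subsection{A formula with one presentation}
The next lemma is close to the computation of \cite{LM}. Its proof follows the method of \cite{Speirs}.

\begin{Lemma}\label{lemma_series}
Let $S$ be a unital $\FF_p$-algebra. Let $D$ be the free product of $S$ and the tensor algebra of a vector space $W$, and let $J$ be the ideal generated by $W$. Then
$$\pi_i\holim_N TC(D/J^N,J/J^N)=0\qquad\text{for }i\geq2.$$
\end{Lemma}
\begin{proof}
Grade $D$ by the degree in $W$. Then $THH(D)=\bigoplus_{w\geq0}Y_w$ is graded, and so is $THH(D_N)$ for $D_N=D/J^N$. The Frobenius multiplies the weight by $p$ \cite[Appendix A]{AMMN}.

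First we identify the limit. In weights less than $N$ the spectra $THH(D)$ and $THH(D_N)$ agree. The ideal $J^N$ is a free right $D$-module. So $D_N\otimes^L_DD_N$ has homology $D_N$ in degree zero and $J^N/J^{2N}$ in degree one. This gives a cofibre sequence of Hochschild complexes
$$HH(D,D_N)\longrightarrow HH(D_N)\longrightarrow HH(D_N,J^N/J^{2N})[2].$$
The first term vanishes in weights $\geq N$. On the last term the transition map from $2N$ to $N$ is zero. Hence the parts of weight $\geq N$ of $HH_*(D_N)$ form a pro-zero tower. The same holds in each degree for $THH$, because $THH/u=HH$ and $THH$ is connective. Thus the limit of the relative terms of $THH$ is the cyclotomic spectrum $Y=\prod_{w\geq1}Y_w$. The functor $TC$ commutes with limits of towers of connective cyclotomic spectra. So we have to show that $\pi_iTC(Y)=0$ for $i\geq2$.

Put $U=S\otimes W\subseteq D$. The exact sequence
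$$0\longrightarrow D\otimes W\otimes D\longrightarrow D\otimes_SD\longrightarrow D\longrightarrow0$$
shows that, for $w\geq1$, the weight $w$ part of $HH(D)$ is the two-term complex $1-\tau:U^{\otimes w}\to U^{\otimes w}$, where $\tau$ is the cyclic shift. So $Y/u$ is concentrated in degrees $0$ and $1$. Moreover, the map from the tensor algebra of $U$ to $D$ induces an equivalence on $HH$ in positive weights, and hence on $THH$. So $Y_w$ is given by \eqref{eq_free}, where $X$ is a basis of $U$.

On each circle of $Z_w$ the group $C_p$ acts either freely or trivially. The union of the free circles gives an extension of two induced spectra, so it does not contribute to $Y_w^{tC_p}$. In particular, $Y_w^{tC_p}=0$ if $p\nmid w$. Further, $(\bigoplus_IT)^{tC_p}=\bigoplus_IT^{tC_p}$ for any set $I$. Indeed, the Tate spectral sequence of $\bigoplus_IT$ is the direct sum of copies of that of $T$, and the latter is concentrated on one row from a finite page on. So the Frobenius $Y_w\to Y_{pw}^{tC_p}$ is identified with
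$$\varphi\wedge1:T\wedge(Z_w)_+\longrightarrow T^{tC_p}\wedge(Z_w)_+.$$
Its cofibre is concentrated in degrees $\leq-1$. Taking the product over $w$ and homotopy fixed points, we see that
$$\varphi:\pi_iY^{h\Cir}\longrightarrow\pi_i(Y^{tC_p})^{h\Cir}$$
is an isomorphism for $i\geq0$.

The spectrum $(Y/u)^{h\Cir}$ is concentrated in degrees $\leq1$. So $u:\pi_{i-2}Y^{h\Cir}\to\pi_iY^{h\Cir}$ is bijective for $i\geq2$. Since ${\rm can}(u)$ is divisible by $p$, in these degrees ${\rm can}$ is $p$ times a homomorphism. The groups are derived $p$-complete. Therefore $\varphi-{\rm can}$ is bijective on $\pi_i$ for $i\geq2$, and the assertion follows.
\end{proof}

\begin{Theorem}[Hopf-type formula for $TC$]\label{th_hopf}
Let $A$ be an $\FF_p$-algebra. For any presentation $F\to A$ and any $n\geq2$ there are natural isomorphisms
$$TC_{n+1}(A)\cong K_n(\hat F,\hat R),\qquad K_n^{\rm inf}(A)\cong K_n(\hat F).$$
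The cyclotomic trace $K_{n+1}(A)\to TC_{n+1}(A)$ corresponds to the completion map $K_n(F,R)\to K_n(\hat F,\hat R)$. The remaining groups are higher limits over $\Pres(A)$:
$$TC_{2-i}(A)\cong{\lim}^i\,K_1(\hat F,\hat R),\qquad i\geq0.$$
\end{Theorem}
\begin{proof}
The algebra $F^m$ is the free product of $F$ and the free algebra on a space $W$. This space is spanned by the differences of the copies of the generators. The codegeneracy $F^m\to F$ kills $W$, and $R_m$ is generated by $R$ and $W$. Let $\mathfrak a_{n,N}=(R^n)+(W)^N$, where brackets denote ideals generated in $F^m$. Then
$$\mathfrak a_{n,n}\subseteq R_m^n,\qquad R_m^{nN+N}\subseteq\mathfrak a_{n,N}.$$
For the second inclusion, consider a product with at least $nN+N$ factors from $R\cup W$. If fewer than $N$ factors lie in $W$, then some stretch without factors from $W$ contains $n$ factors from $R$.

Hence $TC(\hat F^m)=\holim_n\holim_NTC(F^m/\mathfrak a_{n,N})$. Apply Lemma \ref{lemma_series} with $S=F_+/R^n$ and pass to the limit over $n$. We find that the split surjection $TC(\hat F^m)\to TC(\hat F)$ has fibre concentrated in degrees $\leq1$. So the cosimplicial spectrum $\tau_{\geq2}TC(\hat F^\bullet)$ is constant. By Lemma \ref{lemma_initial} and Theorem \ref{th_vanishing}, $\Tot TC(\hat F^\bullet)=0$. Therefore
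$$\tau_{\geq2}TC(\hat F)\simeq\Tot\tau_{\geq2}TC(\hat F^\bullet)\simeq\big(\Tot\tau_{\leq1}TC(\hat F^\bullet)\big)[-1].$$
The right hand side is concentrated in degrees $\leq0$. We conclude that $TC_n(\hat F)=0$ for $n\geq2$.

The two fibre sequences from the proof of Theorem \ref{th_limit} now give the first two isomorphisms. The assertion about the trace follows because $K(F)=0$.

Finally, the relative $K$-spectrum of a nilpotent ideal $I$ is connected, and its $\pi_1$ is a quotient of $GL(I)$. So the relative $K_1$-groups in our tower have surjective transition maps, and $K(\hat F,\hat R)$ is connected. The map $TC(A)[-1]\to K(\hat F,\hat R)$ from \eqref{eq_relative} is an equivalence on $\tau_{\geq2}$, and also on the limits over $\Pres(A)$. It follows that
$$\tau_{\leq1}(TC(A)[-1])\simeq\holim_{\Pres(A)}K_1(\hat F,\hat R)[1].$$
Taking $\pi_{1-i}$ gives the last formula.
\end{proof}

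\begin{Corollary}
For $n\geq2$, an element of $K_n(A)$ has zero cyclotomic trace if and only if it lifts to $K_n(\hat F)$.
\end{Corollary}
\begin{proof}
The kernel of the trace is the image of $K_n^{\rm inf}(A)\cong K_n(\hat F)$.
\end{proof}

\subsection{A colimit formula}
The map $a\mapsto a^p$ induces an additive endomorphism $\phi$ of $F_\natural=F/[F,F]$.

\begin{Theorem}\label{th_necklace}
For any $\FF_p$-algebra $A$ and any $n\geq0$ there is a natural isomorphism
$$TC_{n-1}(A;\ZZ/p)\cong\colim_n\:F_\natural/(1-\phi)F_\natural.$$
\end{Theorem}
\begin{proof}
Each non-empty cyclic word is a power of a unique primitive one. Choose a representative $\omega$ of each primitive cyclic word, and consider the maps $t\FF_p[t]\to F$, $t\mapsto\omega$. By \eqref{eq_free} they induce an equivalence of cyclotomic spectra
$$\bigoplus_\omega THH(t\FF_p[t])\simeq THH(F).$$
The functor $TC/p$ commutes with all colimits of connective cyclotomic spectra \cite[Theorem G]{CMM}. So $TC(F)/p$ is a sum of copies of $TC(t\FF_p[t])/p$.

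For a smooth commutative $\FF_p$-algebra, let $\nu^j$ and $\tilde\nu^j$ be the kernel and the cokernel of $1-C^{-1}:\Omega^j\to\Omega^j/d\Omega^{j-1}$, where $C$ is the Cartier operator. Then $\pi_j(TC/p)$ is an extension of $\nu^j$ by $\tilde\nu^{j+1}$ (see \cite[\S 2]{CMM}). For $\FF_p[t]$ we have $\nu^0=\FF_p$. Also $\nu^1=\tilde\nu^1=0$, because $C$ is locally nilpotent on $\FF_p[t]\,dt$. Hence $TC(t\FF_p[t])/p$ is concentrated in degree $-1$, and so is $TC(F)/p$.

By Hesselholt's theorem \cite[Theorem A]{Hesselholt}, the $p$-adic group $TC_{-1}$ of a unital ring $S$ is the group of coinvariants of the Frobenius ${\bf F}$ on the noncommutative Witt vectors $W(S)$. Here $W(S)/{\bf V}W(S)=S/[S,S]$ and ${\bf FV}=p$. In the coinvariants ${\bf V}x=px$. So, for an $\FF_p$-algebra $S$, their reduction modulo $p$ is the cokernel of $1-\phi$ on $S/[S,S]$. This gives a natural isomorphism
$$\pi_{-1}(TC(F)/p)\cong F_\natural/(1-\phi)F_\natural.$$

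For a free simplicial resolution we have $|THH(F_\bullet)|\simeq THH(A)$. Hence $|TC(F_\bullet)/p|\simeq TC(A)/p$, again by \cite[Theorem G]{CMM}. The spectral sequence \eqref{eq_ss} has only one non-zero row, and the assertion follows.
\end{proof}

\end{document}
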